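\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\def\ca{{\mathcal A}}\def\cb{{\mathcal B}}\def\ce{{\mathcal E}}
\def\ch{{\mathcal H}}\def\ck{{\mathcal K}}\def\cl{{\mathcal L}}\def\cs{{\mathcal S}}
\def\bc{{\mathbb C}}\def\br{{\mathbb R}}\def\bff{{\mathbb F}}
\def\eps{\varepsilon}\def\Om{\Omega}\def\G{\Gamma}\def\D{\Delta}
\def\vt{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dom}{dom}\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[spectral triples beyond hyperfiniteness]
{Type III factors and spectral triples beyond hyperfiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
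Slow growth is known to force amenability for groups, for $C^*$-algebras, and for Dirichlet forms on von Neumann algebras of any type. We show that this principle fails for spectral triples. For every properly infinite injective von Neumann algebra $R$ with separable predual, the non injective algebra $L(\bff_2)\vt R$ is generated by a spectral triple whose eigenvalue counting function is $\exp\big((\log\lambda)^{2+o(1)}\big)$ at most. This covers the types $\mathrm{II}_\infty$ and $\mathrm{III}_\mu$, $\mu\in[0,1]$. The construction also gives two operators which generate a non injective factor and have vanishing quasicentral modulus for the Macaev ideal.

The growth cannot be lowered to a polynomial one, even if the Dirac operator is twisted by the Tomita modular operator.
\end{abstract}

\maketitle

\section{Introduction}

In Connes' noncommutative geometry, a spectral triple $(\ca,\ch,D)$ describes at once the measure theory of a space, through the von Neumann algebra $\ca''$, and its dimension, through the number $N_D(\lambda)$ of eigenvalues of $|D|$ not exceeding $\lambda$. The way the second datum constrains the first has been a basic question since \cite{C89}.

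The question is most delicate in the absence of a trace. Connes and Moscovici \cite{CM} introduced twisted spectral triples to reach the type III case. Fidaleo and Suriano \cite{FS} then constructed representations of types $\mathrm{II}_\infty$ and $\mathrm{III}_\mu$ of the noncommutative torus, together with spectral triples twisted by the Tomita modular operator. All their factors are hyperfinite, or equivalently injective, because the torus is nuclear. It is then natural to ask how large a geometry has to be in order to carry a non injective factor.

The familiar example is the word length on the free group $\bff_2$, for which $N_D$ grows exponentially. Several theorems suggest that exponential growth is unavoidable.
\begin{itemize}
\item[(i)] The reduced $C^*$-algebra of a non amenable discrete group has no finitely summable spectral triple (Connes \cite{C89}).
\item[(ii)] The quasicentral modulus $k^-_\infty$, relative to the Macaev ideal, vanishes on the regular representation of a finitely generated group of subexponential growth, and its vanishing forces the group to be amenable (Voiculescu, see \cite{V90} and Section 9 of \cite{V}).
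\item[(iii)] A $C^*$-algebra of subexponential growth is nuclear (Kirchberg and Vaillant \cite{KV}).
\item[(iv)] A $\sigma$-finite von Neumann algebra, of any type, which carries a Dirichlet form of subexponential spectral growth is injective (Cipriani and Sauvageot \cite{CS}).
\end{itemize}

Our main result, Theorem \ref{main}, shows that spectral triples do not follow this pattern, and by a wide margin. For every properly infinite injective von Neumann algebra $R$ with separable predual, we construct a spectral triple with
\begin{equation}
\label{growth}
\ca''\cong L(\bff_2)\vt R,\qquad
\log N_D(\lambda)=O\big((\log\lambda\,\log\log\lambda)^2\big).
\end{equation}
In particular $\operatorname{Tr}e^{-t|D|^s}<\infty$ for all $s,t>0$. Thus non injective factors of type $\mathrm{II}_\infty$, and of type III with any prescribed flow of weights, carry geometries of quasi-polynomial size. On the way, we obtain two operators with $k_\infty^-=0$ which generate a non injective factor (Theorem \ref{pair}). To our knowledge, no example with subexponential growth, or with $k_\infty^-=0$, was known.

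To locate \eqref{growth}, we complement it by lower bounds. A finitely summable spectral triple generates an injective algebra, and so does a finitely summable modular spectral triple (Theorem \ref{finite}). The first conclusion persists slightly beyond polynomial growth (Theorem \ref{gap}). Hence the infimum of the exponents $\beta$ for which $\log N_D(\lambda)=O((\log\lambda)^\beta)$ is compatible with non injectivity lies in $[1,2]$. We do not determine its value. We also point out that our operators $D$ are positive: the results concern growth, and not index theory.

The idea of the construction is to damp the translations of the Cayley tree by operator valued weights $f_v$, acting on an infinite tensor product of complementary series representations. Each $f_v$ fixes a unit vector, so that the regular representation survives in a corner. On the other hand, the $k$-th tensor factor halves the error with which the damped translations preserve a finite dimensional subspace. The price is to multiply the dimension by $e^{O(m_k)}$, where the integers $m_k$ are only required to satisfy $\sum_k 1/m_k<\infty$.

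The representations we use are those of Haagerup \cite{H} and of Pytlik and Szwarc \cite{PS}. Averaging along geodesics is the usual device for proving that trees have property A, and iterating such averages resembles the classical construction of non quasi-analytic functions. Passing from approximate units to Dirac operators goes back to \cite{C89,V90}, see also \cite{CI}. In the lower bounds, the use of high powers of a tensor is in the spirit of \cite{KV,P}, the averaging by state preserving inner maps is close to \cite{M}, and the compactness argument imitates \cite{G}.

The paper is organised as follows. After the preliminaries of Section \ref{prel}, Section \ref{oper} contains the basic estimate on the tree, and Section \ref{weights} constructs the weights. The factors and the Dirac operators are obtained in Section \ref{dirac}, which completes the proof of the main result. Section \ref{obst} deals with the lower bounds, and Section \ref{outl} lists some open problems. The injectivity criterion used in Section \ref{obst} is proved in the Appendix.

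\section{Preliminaries}
\label{prel}

\subsection{Notations}
Scalar products are linear in the first variable, and $[\eta]$ is the projection onto $\bc\eta$. We write $\odot$ for the algebraic tensor product and $(\cs_p,\|\cdot\|_p)$ for the Schatten class. The Macaev norm of a compact operator with singular values $s_1\ge s_2\ge\dots$ is $\sum_js_j/j$. A finite tuple $(X_i)$ has $k^-_\infty=0$ if there are finite rank positive contractions $Y_k\uparrow1$ such that each $[Y_k,X_i]$ tends to $0$ in this norm.

\subsection{Injective von Neumann algebras}
Let $M$ act on $\ch$. Recall from \cite{C76,EL} that $M$ is injective if and only if $M'$ is, if and only if the multiplication $M\odot M'\to\cb(\ch)$ is contractive for the minimal norm. If $M_*$ is separable, these conditions are equivalent to hyperfiniteness. Injectivity passes to corners, and fails for $L(\bff_2)$. The following variant is standard.

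\begin{lem}
\label{arv}
Let $\ca\subset M$ be a weakly dense unital $*$-algebra, and $z$ a central projection of $M$. If $a\otimes b\mapsto abz$ is min-contractive on $\ca\odot M'$, then $Mz$ is injective.
\end{lem}
\begin{proof}
By Arveson's theorem, this representation extends to a unital completely positive map $\overline\ca\otimes_{\min}\cb(\ch)\to\cb(z\ch)$. Its multiplicative domain contains $\overline\ca\otimes1$. Therefore, its restriction to $1\otimes\cb(z\ch)$ is a conditional expectation onto $M'z$.
\end{proof}

\subsection{Spectral triples and modular spectral triples}
A \emph{spectral triple} $(\ca,\ch,D)$ consists of a unital $*$-algebra $\ca\subset\cb(\ch)$ and a selfadjoint operator $D$ with compact resolvent, such that each $a\in\ca$ preserves $\dom D$ and $[D,a]$ is bounded. We say that it \emph{generates} $\ca''$. It is \emph{finitely summable} if $(1+D^2)^{-1/2}\in\cs_p$ for some $p<\infty$.

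In a modular spectral triple of \cite{FS}, the algebra $\ca''$ has a cyclic and separating vector, with modular operator $\D$. The Dirac operator and the deformed commutators are
$$
\begin{pmatrix}0&\D^{-1}L\\ L^*\D^{-1}&0\end{pmatrix},\qquad
i\begin{pmatrix}0&\D^{-1}[L,a]\\ [L^*,a]\D^{-1}&0\end{pmatrix},
$$
for a closed densely defined operator $L$. The entries of the inverse of the first matrix are $\D(L^*)^{-1}$ and its adjoint. Accordingly, we use the following precise form of finite summability.

\begin{defin}
\label{mod}
With $\ca$, $\D$, $L$ as above, the modular spectral triple is \emph{finitely summable} if
\begin{itemize}
\item[(i)] $\dom L^*\subset\dom\D$, and $\D(1+LL^*)^{-1/2}\in\cs_p$ for some $p<\infty$;
\item[(ii)] each $a\in\ca$ preserves $\dom L^*$, and $[L^*,a]=B_a\D$ on $\dom L^*$ for a bounded operator $B_a$.
\end{itemize}
\end{defin}

\subsection{The complementary series}
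\label{compl}
Let $\G=\bff_2$, with free generators $\mathsf a,\mathsf b$ and identity $o$. We identify $\G$ with the vertices of its Cayley tree, with distance $d(v,w)=|v^{-1}w|$. The geodesic from $v$ to $w$ is $[v,w]$. The closed ball $B(v,m)$ is convex and has at most $3^{m+1}$ vertices.

For $0<r<1$, the kernel $r^{d(v,w)}$ is positive definite \cite{H}. Let $K_r$ be the Hilbert space spanned by unit vectors $\Om_v$, $v\in\G$, with $\langle\Om_v,\Om_w\rangle=r^{d(v,w)}$. The group acts unitarily on it by $\Om_v\mapsto\Om_{gv}$. For each base point $w$, put
$$
e^w_w:=\Om_w,\qquad e^w_u:=\frac{\Om_u-r\Om_{u'}}{\sqrt{1-r^2}},\quad u\neq w,
$$
where $u'$ is the neighbour of $u$ in $[u,w]$. The unit vector $e^w_u$ is orthogonal to $\Om_t$ whenever $u'\in[u,t]$. Hence $(e^w_u)_{u\in\G}$ is an orthonormal basis of $K_r$. If $w,w'$ are adjacent, then $e^w_u=e^{w'}_u$ for $u\notin\{w,w'\}$.

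\section{Two operations on the tree}
\label{oper}

Let $\cl$ be a Hilbert space. For a bounded function $h:\G\to\cb(\cl)$, put
$$
\osc h:=\sup_{w,w'}\|h(w)-h(w')\|,\qquad
\Lip h:=\sup_{d(w,w')=1}\|h(w)-h(w')\|.
$$
We introduce an operation which bounds $\Lip$ in terms of $\osc$, and a second one which goes the other way.

Fix a vertex $v$ and an integer $m\ge1$. Let $w^{(j)}$ be the vertex reached from $w$ after $j$ steps towards $v$, stopping at $v$ if it is reached. Define
$$
(S^v_mh)(w):=\frac1m\sum_{j=0}^{m-1}h(w^{(j)}).
$$
Then $(S^v_mh)(v)=h(v)$. Every edge has the form $\{w,w^{(1)}\}$, and
\begin{equation}
\label{aver}
(S^v_mh)(w)-(S^v_mh)(w^{(1)})=\frac{h(w)-h(w^{(m)})}{m}.
\end{equation}
Therefore $\Lip S^v_mh\le(\osc h)/m$.

The second operation enlarges the Hilbert space. Define $Q_rh:\G\to\cb(\cl\otimes K_r)$ by
$$
(Q_rh)(w):=\sum_{u\in\G}h(u)\otimes[e^w_u].
$$
The map $Q_r$ is positive and contractive, and it sends a constant function $T$ to the constant $T\otimes1$. Moreover,
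\begin{equation}
\label{vac}
(Q_rh)(w)(\eta\otimes\Om_w)=h(w)\eta\otimes\Om_w,\quad\eta\in\cl.
\end{equation}

\begin{lem}
\label{key}
If $w,w'$ are adjacent, then
\begin{equation}
\label{edge}
(Q_rh)(w')-(Q_rh)(w)=\big(h(w')-h(w)\big)\otimes\big([\Om_{w'}]-[e^w_{w'}]\big).
\end{equation}
Furthermore, $\osc Q_rh\le 2(\Lip h)/(1-r)$.
\end{lem}
\begin{proof}
The two bases differ only in the plane spanned by $\Om_w$ and $\Om_{w'}$. On the tensor product of $\cl$ with this plane, with $\partial:=h(w')-h(w)$, we have
$$
(Q_rh)(w)=h(w)\otimes1+\partial\otimes[e^w_{w'}],\qquad
(Q_rh)(w')=h(w)\otimes1+\partial\otimes[\Om_{w'}].
$$
This gives \eqref{edge}. Summing along a geodesic $w_0,\dots,w_n$, with $\partial_j:=h(w_j)-h(w_{j-1})$, we get
$$
(Q_rh)(w_n)-(Q_rh)(w_0)=\sum_{j=1}^n\partial_j\otimes[\Om_{w_j}]-\sum_{j=1}^n\partial_j\otimes[e^{w_0}_{w_j}].
$$
The second sum has norm at most $\Lip h$. The first one is $(1\otimes W)(\bigoplus_j\partial_j)(1\otimes W^*)$, where $W:\bc^n\to K_r$ sends the $j$-th basis vector to $\Om_{w_j}$. Since $W^*W=(r^{|i-j|})_{i,j}$, the Schur test gives $\|W\|^2\le(1+r)/(1-r)$. Adding the two bounds proves the claim.
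\end{proof}

Combining the two estimates, we obtain
\begin{equation}
\label{contr}
\osc(Q_rS^v_mh)\le\frac{2}{m(1-r)}\osc h,
\end{equation}
with a constant which does not depend on $\cl$.

\section{A family of weights}
\label{weights}

We now iterate \eqref{contr}. For $k\ge1$, set
$$
m_k:=8+\lceil k\log^2(k+1)\rceil,\qquad r_k:=1-\frac8{m_k},\qquad\eps_k:=2^{-k-1},
$$
and $\ell_k:=m_1+\dots+m_k$, $\ell_0:=0$. Then $\ell_k=O(k^2\log^2k)$. Since $\sum_k1/m_k<\infty$, we have $c:=\prod_kr_k>0$.

Write $\Om_{v,k}$ for the vector $\Om_v$ of $K_{r_k}$, and put
$$
K^k:=K_{r_1}\otimes\dots\otimes K_{r_k},\qquad
\Om^k_v:=\Om_{v,1}\otimes\dots\otimes\Om_{v,k},
$$
with $K^0=\bc$. Let $K$ be the infinite tensor product of the $K_{r_k}$ relative to $(\Om_{o,k})_k$. As $\sum_k(1-r_k^{d(o,v)})<\infty$, each $(\Om_{v,k})_k$ is an equivalent reference sequence. Hence $\Om^\infty_v:=\bigotimes_k\Om_{v,k}$ belongs to $K$, and $[\Om^k_v]\otimes1\to[\Om^\infty_v]$ strongly. For the same reason, the diagonal action defines a unitary representation $\pi$ of $\G$ on $K$. We have
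$$
\pi(g)\Om^\infty_v=\Om^\infty_{gv},\qquad
\langle\Om^\infty_v,\Om^\infty_w\rangle=c^{d(v,w)}.
$$

For each vertex $v$, define $h^v_k:\G\to\cb(K^k)$ recursively by $h^v_0(w):=\delta_{v,w}$ and
\begin{equation}
\label{rec}
h^v_k(w):=(1-\eps_k)\big(Q_{r_k}S^v_{m_k}h^v_{k-1}\big)(w)+\eps_k\,\delta_{v,w}\,[\Om^k_v].
\end{equation}
All the $h^v_k(w)$ are positive contractions.

\begin{prop}
\label{limit}
There are positive contractions $f_v\in\cb(K)$, $v\in\G$, such that
\begin{itemize}
\item[(i)] $\|f_v-h^v_k(w)\otimes1\|\le3\cdot2^{-k}$ for all $v,w,k$;
\item[(ii)] $\pi(g)f_v\pi(g)^*=f_{gv}$ for all $g,v$;
\item[(iii)] $\ker(1-f_v)=\bc\,\Om^\infty_v$.
\end{itemize}
\end{prop}
\begin{proof}
By \eqref{contr}, $\osc h^v_k\le\frac14\osc h^v_{k-1}+\eps_k$. Thus $\osc h_k^v\le2^{-k}$, by induction. The contractions $S^v_m$ and $Q_r$ preserve constants, so that
$$
\|h^v_k(w)-h^v_{k-1}(w)\otimes1\|\le\osc h^v_{k-1}+\eps_k\le3\cdot2^{-k}.
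$$
Hence $h^v_k(w)\otimes1$ converges in norm. The limit $f_v$ does not depend on $w$, and (i) holds. The recursion is equivariant, which gives (ii).

By \eqref{vac} and induction, $h^v_k(v)\Om^k_v=\Om^k_v$. So $f_v$ fixes $\Om^\infty_v$. Conversely, fix $k\ge1$. We claim that
$$
h^v_j(w)\le1-\eps_k\big(1-[\Om^k_v]\otimes1\big),\qquad j\ge k,\ w\in\G.
$$
This is clear for $j=k$. It propagates through \eqref{rec}, because $S^v_m$ and $Q_r$ are positive and preserve constants, and because $[\Om^j_v]\le[\Om^k_v]\otimes1$. The same inequality then holds for $f_v$. A vector fixed by $f_v$ is therefore fixed by each $[\Om^k_v]\otimes1$, and (iii) follows.
\end{proof}

Next we exhibit small invariant subspaces for the approximants. Put $V_0(u):=\bc$ and, recursively,
$$
V_k(u):=V_{k-1}\big(B(u,m_k)\big)\otimes\Om_{u,k}\subset K^k,\qquad
\text{where }V_k(C):=\sum_{u\in C}V_k(u).
$$
Then $\Om^k_u\in V_k(u)$, and $\dim V_k(u)\le3^{\ell_k+k}$.

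\begin{prop}
\label{inv}
Fix $v$, and write $h_k=h^v_k$. For all $k\ge0$ and $w,u\in\G$:
\begin{itemize}
\item[(i)] the range of $h_k(w)-h_k(u)$ is contained in $V_k([w,u])$;
\item[(ii)] $h_k(w)V_k(u)\subset V_k([w,u])$;
\item[(iii)] if $d(v,[w,u])>\ell_k$, then $h_k(w)=h_k(u)$ and $h_k(w)V_k(u)=0$.
\end{itemize}
\end{prop}
\begin{proof}
The case $k=0$ is immediate. Assume the assertions for $k-1$, and write $m=m_k$.

Consider first an edge $\{w,w'\}$, with $w'=w^{(1)}$. By \eqref{aver} and \eqref{edge},
$$
h_k(w)-h_k(w')=\big(h_{k-1}(w)-h_{k-1}(w^{(m)})\big)\otimes Z-\eps_k\,\delta_{v,w'}[\Om^k_v],
$$
where the range of $Z$ lies in the span of $\Om_{w,k}$ and $\Om_{w',k}$. The geodesic $[w,w^{(m)}]$ is contained in both $B(w,m)$ and $B(w',m)$. By induction, the range of the difference thus lies in $V_k(w)+V_k(w')$. If $d(v,w')>\ell_k$, then $[w,w^{(m)}]$ is at distance greater than $\ell_{k-1}$ from $v$, and the difference vanishes. Summing along geodesics, we obtain (i) and the first part of (iii).

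It is now enough to prove the remaining assertions for $w=u$. Let $\eta\in V_{k-1}(B(u,m))$. By \eqref{vac},
$$
h_k(u)(\eta\otimes\Om_{u,k})
=\frac{1-\eps_k}m\sum_{j=0}^{m-1}h_{k-1}(u^{(j)})\eta\otimes\Om_{u,k}
+\eps_k\,\delta_{v,u}[\Om^k_u](\eta\otimes\Om_{u,k}).
$$
The ball $B(u,m)$ is convex and contains the vertices $u^{(j)}$ occurring here. By induction, each $h_{k-1}(u^{(j)})$ preserves $V_{k-1}(B(u,m))$, so the right hand side lies in $V_k(u)$. If $d(v,u)>\ell_k$, this ball is at distance greater than $\ell_{k-1}$ from $v$, and the right hand side is zero.
\end{proof}

\section{Non injective factors and their Dirac operators}
\label{dirac}

Let $\lambda_\G$ be the left regular representation, and $\rho_s\delta_v:=\delta_{vs}$. On $\ell^2(\G)\otimes K$, define
$$
F:=\sum_{v\in\G}[\delta_v]\otimes f_v,\qquad
X_s:=(\rho_s\otimes1)F,\quad s\in\{\mathsf a,\mathsf b\}.
$$
Let $\ca_0$ be the unital $*$-algebra generated by $X_{\mathsf a}$ and $X_{\mathsf b}$. Put $\xi_0:=\delta_o\otimes\Om^\infty_o$, and let $\ch_0$ be the closure of $\ca_0\xi_0$.

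\begin{prop}
\label{corner}
The restriction $M_0$ of $\ca_0''$ to $\ch_0$ is a factor which has a corner isomorphic to $L(\bff_2)$.
\end{prop}
\begin{proof}
The algebra $\ca_0''$ contains $F=|X_{\mathsf a}|$, and hence the projection $q$ onto $\ker(1-F)$. By Proposition \ref{limit}(iii), $q$ is the range projection of the isometry
$$
U:\ell^2(\G)\to\ell^2(\G)\otimes K,\qquad U\delta_v:=\delta_v\otimes\Om^\infty_v.
$$
Since $X_sU\delta_v=\delta_{vs}\otimes\Om^\infty_v$, we have $U^*X_sU=c\rho_s$. On the other hand, $\ca_0$ commutes with $\lambda_\G\otimes\pi$ by Proposition \ref{limit}(ii), and $U$ intertwines $\lambda_\G$ with $\lambda_\G\otimes\pi$. Therefore
$$
\{\rho_{\mathsf a},\rho_{\mathsf b}\}''\subset U^*\ca_0''U\subset\lambda_\G(\G)'=\{\rho_{\mathsf a},\rho_{\mathsf b}\}''.
$$
Thus $q\ca_0''q\cong L(\bff_2)$, and $\xi_0=U\delta_o$ is cyclic for this corner on the range of $q$. It follows that $\ch_0$ is the range of the central support of $q$. As the corner is a factor, so is $M_0$.
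\end{proof}

Put $E_k:=V_k(o)\otimes\Om_{o,k+1}\otimes\Om_{o,k+2}\otimes\cdots\subset K$, and let $P_k$ be the projection onto $\ell^2(B(o,\ell_k+1))\otimes E_k$. The $P_k$ increase with $k$ and fix $\xi_0$. For $k\ge1$,
\begin{equation}
\label{rank}
\rank P_k\le3^{2\ell_k+k+2}\le e^{3\ell_k}.
\end{equation}

\begin{lem}
\label{comm}
We have $\|[P_k,X_s]\|\le6\cdot2^{-k}$.
\end{lem}
\begin{proof}
Let $F_k:=\sum_v[\delta_v]\otimes(h^v_k(o)\otimes1)$, so that $\|F-F_k\|\le3\cdot2^{-k}$. By Proposition \ref{inv} with $w=u=o$, each $h^v_k(o)\otimes1$ preserves $E_k$, and annihilates it when $d(o,v)>\ell_k$. So $F_k$ maps $\ell^2(\G)\otimes E_k$ into $\ell^2(B(o,\ell_k))\otimes E_k$. Hence both $(\rho_s\otimes1)F_k$ and its adjoint $F_k(\rho_s^*\otimes1)$ preserve the range of $P_k$. Thus $(\rho_s\otimes1)F_k$ commutes with $P_k$, and the estimate follows.
\end{proof}

From now on, we regard $X_{\mathsf a}$, $X_{\mathsf b}$ and $\ca_0$ as acting on $\ch_0$.

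\begin{thm}
\label{pair}
The contractions $X_{\mathsf a},X_{\mathsf b}$ generate a non injective factor, and satisfy $k^-_\infty(X_{\mathsf a},X_{\mathsf b})=0$. There is a positive operator $D_0$ such that $(\ca_0,\ch_0,D_0)$ is a spectral triple with
$$
\log N_{D_0}(\lambda)=O\big((\log\lambda\,\log\log\lambda)^2\big).
$$
\end{thm}
\begin{proof}
The factor $M_0$ is not injective by Proposition \ref{corner}. Let $Y_k$ be the compression of $P_k$ to $\ch_0$. By Lemma \ref{comm} and the Leibniz rule, for each $x\in\ca_0$ there is $C_x$ with
\begin{equation}
\label{leib}
\|[Y_k,x]\|\le C_x2^{-k}.
\end{equation}
As $Y_k\xi_0=\xi_0$, it follows that $Y_k\uparrow1$. By \eqref{rank}, $[Y_k,X_s]$ has rank at most $2e^{3\ell_k}$. Its Macaev norm is therefore $O(2^{-k}\ell_k)$, which tends to $0$.

Consider on $\ch_0$ the quadratic form
$$
\mathfrak d(\eta):=\sum_{k\ge0}2^{k/2}\big\|(1-Y_k)^{1/2}\eta\big\|^2.
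$$
It is closed, being an increasing limit of bounded positive forms. Its domain contains $\xi_0$. It is also invariant under $\ca_0$, since the $k$-th norm equals $\|(1-P_k)\eta\|$, and Lemma \ref{comm} gives
$$
\|(1-P_k)x\eta\|\le\|x\|\,\|(1-P_k)\eta\|+C_x'2^{-k}\|\eta\|.
$$
So $\mathfrak d$ is densely defined. Let $D_0$ be the associated positive selfadjoint operator. For $\eta,\zeta$ in the form domain,
$$
\mathfrak d(x\eta,\zeta)-\mathfrak d(\eta,x^*\zeta)=-\sum_{k\ge0}2^{k/2}\langle[Y_k,x]\eta,\zeta\rangle.
$$
By \eqref{leib}, the right hand side is a bounded form. Hence $x$ preserves $\dom D_0$, and $[D_0,x]$ is bounded.

On $\ker Y_k$, which has codimension at most $\rank P_k$, we have $\mathfrak d(\eta)\ge2^{k/2}\|\eta\|^2$. By the min-max principle, $D_0$ has compact resolvent, and $N_{D_0}(\lambda)\le e^{3\ell_k}$ for $\lambda<2^{k/2}$. It remains to take $k=\lfloor2\log_2\lambda\rfloor+1$ and to recall that $\ell_k=O(k^2\log^2k)$.
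\end{proof}

We are ready for the main result.

\begin{thm}
\label{main}
Let $R$ be a properly infinite injective von Neumann algebra with separable predual. There is a spectral triple $(\ca,\ch,D)$ such that $\ca''\cong L(\bff_2)\vt R$ acts in standard form on $\ch$, and
$$
\log N_D(\lambda)=O\big((\log\lambda\,\log\log\lambda)^2\big).
$$
In particular, such triples generate non injective factors of type $\mathrm{II}_\infty$ and of each type $\mathrm{III}_\mu$, $\mu\in[0,1]$.
\end{thm}
\begin{proof}
Let $R$ act in standard form on $\ch_1$, with cyclic vector $\xi_1$. Choose increasing finite dimensional unital subalgebras $R_n$ generating $R$. Let $p_n$ be the projection onto $R_n\xi_1$, and $p_0:=0$. As in \cite{CI}, put
$$
D_1:=\sum_{n\ge1}t_n(p_n-p_{n-1}),
$$
where $t_n\ge\rank p_n$ increases to infinity. Then $N_{D_1}(\lambda)\le\lambda$. An element of $R_j$ commutes with $p_n$ for $n\ge j$, so its commutator with $D_1$ is bounded.

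Take $\ca:=\ca_0\odot\bigcup_nR_n$ on $\ch:=\ch_0\otimes\ch_1$, and let $D$ be the closure of $D_0\otimes1+1\otimes D_1$. This is a spectral triple, and $N_D\le N_{D_0}N_{D_1}$ because both summands are positive. By Proposition \ref{corner}, $M_0\vt\cb(\ell^2)\cong L(\bff_2)\vt\cb(\ell^2)$. Since $R\cong\cb(\ell^2)\vt R$, we get
$$
\ca''=M_0\vt R\cong L(\bff_2)\vt R.
$$
This algebra and its commutant are properly infinite and act on a separable space, so the representation is standard.

Finally, $L(\bff_2)\vt R$ is not injective. If $R$ is a factor of type $\mathrm{II}_\infty$ or III, it has the same type and the same flow of weights as $R$.
\end{proof}

If $R$ is generated by one of the infinite representations of the noncommutative torus in \cite{FS}, one can also keep the generators $U,V$ of the torus in $\ca$. It suffices to let $p_n$ project onto the span of the vectors $U^iV^j\xi_1$ with $|i|,|j|<n$, and to take $t_n=n$. Then $U$ and $V$ are block tridiagonal, and $N_{D_1}(\lambda)=O(\lambda^2)$.

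\section{The obstruction at polynomial growth}
\label{obst}

We now show that the growth in Theorem \ref{main} cannot be made polynomial, with or without a modular twist. We use the following criterion, whose proof is in the Appendix.

\begin{prop}
\label{crit}
Let $\ca$ be a unital $*$-algebra of operators on a separable Hilbert space, and $2\le p<\infty$. Let $\Lambda$ be either $1$, or the modular operator of a cyclic and separating vector for $\ca''$. Suppose that there is a net of positive contractions $Y_\iota$ such that
$$
Y_\iota\to1\ \text{strongly},\qquad\Lambda Y_\iota\in\cs_p,\qquad
\|[Y_\iota,a]\|_p\to0\quad(a\in\ca).
$$
Then $\ca''$ is injective.
\end{prop}

\begin{thm}
\label{finite}
The von Neumann algebra generated by a finitely summable spectral triple, or by a finitely summable modular spectral triple, is injective.
\end{thm}
\begin{proof}
Put $\Lambda=\D$ in the modular case. In the ordinary case put $\Lambda=1$ and $L=D$. In both cases, Definition \ref{mod} holds with $\Lambda$ in place of $\D$, and we can take $p\ge2$.

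For $t\ge1$, let $G_t:=(t^2+LL^*)^{-1/2}$ and $Y_t:=t^2G_t^2$. Then $Y_t\to1$ strongly. Moreover, $\Lambda G_t=(\Lambda G_1)(G_1^{-1}G_t)$ tends to $0$ in $\cs_p$, since the selfadjoint contractions $G_1^{-1}G_t$ tend strongly to $0$. For $u=G_t^2\zeta$ and $u'=G_t^2\zeta'$, we compute
\begin{align*}
\langle[Y_t,a]\zeta,\zeta'\rangle
&=t^2\big(\langle L^*u,L^*a^*u'\rangle-\langle L^*au,L^*u'\rangle\big)\\
&=t^2\big(\langle L^*u,B_{a^*}\Lambda u'\rangle-\langle B_a\Lambda u,L^*u'\rangle\big).
\end{align*}
Since $\|L^*G_t^2\|\le1/t$ and $\|G_t\|\le1/t$, we obtain
$$
\|[Y_t,a]\|_p\le(\|B_a\|+\|B_{a^*}\|)\|\Lambda G_t\|_p\to0.
$$
Proposition \ref{crit} applies.
\end{proof}

For ordinary spectral triples, polynomial growth is not the exact threshold either.

\begin{thm}
\label{gap}
There is a function $\kappa$ with $\kappa(\lambda)\to\infty$, such that every spectral triple with $N_D(\lambda)\le\lambda^{\kappa(\lambda)}$ for all large $\lambda$ generates an injective von Neumann algebra.
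\end{thm}
\begin{proof}
Call a \emph{witness of size $n$} a family of contractions $a_1,\dots,a_n\in\ca$ and $b_1,\dots,b_n\in\ca'$, with a unit vector $\xi\in\dom D$, such that $\|[D,a_j]\|\le n$, $\|D\xi\|\le n$, and
\begin{equation}
\label{wit}
\Big|\sum_j\langle a_jb_j\xi,\xi\rangle\Big|\ge\Big\|\sum_ja_j\otimes b_j\Big\|_{\min}+\frac1n.
\end{equation}
If $\ca''$ is not injective, Lemma \ref{arv} provides witnesses of all large sizes.

We claim that, given $n$ and $\lambda_n\ge1$, there is $\lambda_{n+1}\ge\lambda_n+1$ such that every triple with a witness of size $n$ satisfies $N_D(\lambda)>\lambda^n$ for some $\lambda\in[\lambda_n,\lambda_{n+1})$. The theorem then follows by setting $\kappa=n$ on this interval.

If the claim fails, there are triples indexed by $l\to\infty$, with witnesses of size $n$, such that $N_D(\lambda)\le\lambda^n$ on $[\lambda_n,l)$. Fix $\varphi\in C^\infty_c(-1,1)$ with $0\le\varphi\le1$ and $\varphi(0)=1$. In each triple, $Y_\lambda:=\varphi(D/\lambda)$ has rank at most $N_D(\lambda)$. The norms $\|[Y_\lambda,a_j]\|$ and $\|Y_\lambda\xi-\xi\|$ are at most $Cn/\lambda$, where $C$ depends only on $\varphi$.

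Pass to an ultraproduct of the Hilbert spaces, keeping the same symbols. The norm bounds persist, and $\rank Y_\lambda\le\lambda^n$ for all $\lambda\ge\lambda_n$. Inequality \eqref{wit} persists too, because the tensor square of the ultraproduct embeds in the ultraproduct of the tensor squares.

Let $\cb$ be the unital $*$-algebra generated by the $a_j$. The compressions of the $Y_\lambda$ to $\overline{\cb\xi}$ satisfy the hypotheses of Proposition \ref{crit}, with $\Lambda=1$ and $p=n+1$. So $\cb''z$ is injective, where $z$ is the central support of the projection onto $\overline{\cb\xi}$. Hence multiplication is min-contractive on $\cb''z\odot\cb'z$. As $z\xi=\xi$, this contradicts \eqref{wit}.
\end{proof}

\section{Outlook}
\label{outl}

We collect some questions left open by the above results.
\begin{itemize}
\item[(a)] Does $\log N_D(\lambda)=o((\log\lambda)^2)$ imply that $\ca''$ is injective? In our construction, the exponent $2$ comes from the incompatibility of $\sum_k1/m_k<\infty$ with $m_1+\dots+m_k=O(k^2)$.
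\item[(b)] Which properly infinite factors are generated by triples of quasi-polynomial growth? The free Araki--Woods factors, and the infinite amplifications of factors with property (T), are natural test cases.
\item[(c)] Can a modular spectral triple of subexponential growth generate a non injective factor?
\item[(d)] Can the examples be chosen with a nontrivial index pairing, and with a Connes distance inducing the weak$^*$ topology on the states?
\end{itemize}

\section{Appendix}

We prove Proposition \ref{crit}. Put $M:=\ca''$. We may assume that $M$ has a cyclic and separating unit vector $\xi$ also when $\Lambda=1$. Indeed, $M\otimes1$ has a separating vector in $\ch\otimes\ell^2$. We restrict to the cyclic subspace it generates, and compress the operators $Y_\iota\otimes e$, with $e$ a finite rank projection and $\iota$ large depending on $e$.

Let $\D,J$ be the modular data of $\xi$, and $\sigma_t:=\operatorname{Ad}\D^{it}$, acting on both $M$ and $M'$. Put $g(t):=\pi^{-1/2}e^{-t^2}$, so that $\int|g(t+is)|\,dt=e^{s^2}$. For $T=\sum_ja_j\otimes b_j\in M\odot M'$ and $Z\in\cb(\ch)$, set
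$$
T[Z]:=\sum_ja_jZb_j,\qquad\omega(T):=\langle T[1]\xi,\xi\rangle,\qquad
\gamma(T):=\|T\|_{\min}^{1/p}\|T\|_h^{1-1/p}.
$$
Here $\|T\|_h=\inf\|\sum_ja_ja_j^*\|^{1/2}\|\sum_jb_j^*b_j\|^{1/2}$ is the Haagerup norm. Both norms are submultiplicative, and $T\mapsto T[1]$ is a $*$-homomorphism.

Clearly $\|T[Z]\|\le\|T\|_h\|Z\|$. For $Z=\langle\,\cdot\,,v\rangle u$ we have $\langle T[Z]\zeta,\eta\rangle=\langle T(u\otimes\zeta),\eta\otimes v\rangle$, and so $\|T[Z]\|\le\|T\|_{\min}\|Z\|_1$ on $\cs_1$. By complex interpolation,
\begin{equation}
\label{interp}
\|T[Z]\|\le\gamma(T)\|Z\|_p,\qquad Z\in\cs_p.
\end{equation}

\begin{lem}
\label{ineq}
If $T\in\ca\odot M'$ is selfadjoint, then $\|T[1]\|\le\gamma(T)$.
\end{lem}
\begin{proof}
Let $\alpha_t:=\operatorname{Ad}\Lambda^{it}$. Suppose first that the $b_j$ are entire for $\alpha$, and let $\widetilde T:=\sum_ja_j\otimes\Lambda^{-1}b_j\Lambda$. We show that
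\begin{equation}
\label{first}
\|T[1]\|\le\max\{\gamma(T),\gamma(\widetilde T)\}.
\end{equation}
Fix $\beta$ larger than the right hand side. Put $B:=T[1]$, and let $e$ be its spectral projection for $\{|s|>\beta\}$. For $Y=Y_\iota$, the commutation of $\ca$ with $M'$ gives
$$
T^{n+1}[Y]=T^n[Y]B+Z_n,\qquad Z_n:=\sum_jT^n\big[\,[a_j,Y]\,\big]b_j.
$$
By \eqref{interp}, $\|Z_n\|\le\theta\,\gamma(T)^n$, where $\theta:=\sum_j\|[a_j,Y]\|_p\|b_j\|$. Thus
$$
W:=Ye+\sum_{n\ge0}Z_nB^{-n-1}e
$$
is well defined, and $\|W-Ye\|\le\theta/(\beta-\gamma(T))$. From $T^n[Y]=YB^n+\sum_{j<n}Z_jB^{n-1-j}$, considering $e$ and $1-e$ separately, we get
$$
\|T^n[Y]-WB^n\|=O(\beta^n).
$$
On the other hand, for $\zeta\in\dom\Lambda^{-1}$ we have $T^n[Y]\zeta=\widetilde T^n[(\Lambda Y)^*]\Lambda^{-1}\zeta$, which is $O(\beta^n)$ by \eqref{interp}. Hence $\langle WB^n\zeta,\eta\rangle=O(\beta^n)$ for every $\eta$.

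These numbers are the moments of a complex measure concentrated on $\{s\in\br\mid|s|>\beta\}$, because $W=We$. Its Cauchy transform extends holomorphically to $\{|z|>\beta\}$, so the measure is zero by Stieltjes inversion. Therefore $W=0$, and $\|Y_\iota e\|\le\theta/(\beta-\gamma(T))\to0$ along the net. Thus $e=0$, which proves \eqref{first}.

For a general selfadjoint $T$, put $T^{(t)}:=({\rm id}\otimes\alpha_t)(T)$. For even $n$, let
$$
T':=\int g(t)\,(T^{(t)})^n\,dt\in\ca\odot M'.
$$
This element is selfadjoint, and its second legs are entire. Also, $\widetilde{T'}$ is given by the same integral with $g(t-i)$ in place of $g(t)$. So \eqref{first} gives $\|T'[1]\|\le3\gamma(T)^n$. For a unit vector $\zeta$, Jensen's inequality yields
$$
\int g(t)\,\big|\langle T^{(t)}[1]\zeta,\zeta\rangle\big|^n\,dt\le\langle T'[1]\zeta,\zeta\rangle\le3\gamma(T)^n.
$$
Take $n$-th roots, let $n\to\infty$, and use continuity at $t=0$. We obtain $|\langle T[1]\zeta,\zeta\rangle|\le\gamma(T)$.
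\end{proof}

We next construct tensors which single out the standard representation. Let $\ce:=\{x\in M\mid Jx\xi=x\xi\}$, and let $x\in\ce$ be a contraction. The functional $b\mapsto\langle b(1-x^*x)\xi,\xi\rangle$ on $M'$ is positive, normal, and dominated by the vector state of $\xi$. Its representative in the natural cone is therefore $y\xi$, for some $y\in\ce$ with $x^*x+y^*y=1$. Put
$$
T_x:=x^*\otimes JxJ+y^*\otimes JyJ,
$$
and let $\Sigma$ be the semigroup generated by the $T_x$. Each $T\in\Sigma$ satisfies $\|T\|_h\le1$ and $T[1]\xi=\xi$. The same holds for $T_t:=(\sigma_t\otimes\sigma_t)(T)$.

For $x\in\ce$, we have $\D^{1/2}x^*\D^{-1/2}=x$ on the core $M'\xi$. By 9.24 of \cite{SZ}, $t\mapsto\sigma_t(x^*)$ has a bounded and strongly continuous extension to the strip $-\frac12\le\operatorname{Im}z\le0$, holomorphic inside, with value $\sigma_t(x)$ at $t-\frac i2$. Likewise, $\sigma_t(JxJ)$ extends with value $\sigma_t(Jx^*J)$. Consequently, for $T\in\Sigma$ the legs of $T_t$ extend to this strip, and
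\begin{equation}
\label{rev}
T_{t-i/2}=\big((T^{\rm r})_t\big)^*,
\end{equation}
where $T^{\rm r}\in\Sigma$ is the product of the same generators in the reverse order.

\begin{lem}
\label{kms}
Let $\pi_0,\rho_0$ be commuting normal representations of $M,M'$, and let $\eta\ne0$ satisfy $\pi_0(x)\eta=\rho_0(JxJ)\eta$ for all $x\in\ce$. Then $\pi_0\times\rho_0$ contains the representation $a\otimes b\mapsto abz$, for some nonzero central projection $z$.
\end{lem}
\begin{proof}
Let $x\in M$ be entire for $\sigma$. Then $x=x_1+ix_2$ and $\sigma_{i/2}(x)^*=x_1-ix_2$, with $x_1,x_2\in\ce$. Hence
$$
\pi_0(x)\eta=\rho_0(x')\eta,\qquad x':=J\sigma_{i/2}(x)^*J.
$$
Notice that $x'\xi=x\xi$ and $(x')^*=(\sigma_i(x)^*)'$. So $\psi:=\langle\pi_0(\cdot)\eta,\eta\rangle$ satisfies $\psi(ax)=\psi(\sigma_i(x)a)$ for $a\in M$. That is, $\psi$ is a normal KMS functional for the modular group.

By Proposition 5.3.29 of \cite{BR}, $\psi$ is the vector functional of $k\xi$, for a positive operator $k$ affiliated with the centre. Then
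$$
\langle\pi_0(a)\rho_0(x')\eta,\eta\rangle=\psi(ax)=\langle ax'k\xi,k\xi\rangle.
$$
The elements $x'$ are weakly dense in $M'$. The assertion follows, with $z$ the support of $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
The hypotheses pass to central summands. It is thus enough to find a nonzero injective summand of $M$.

Apply Lemma \ref{ineq} to the real and imaginary parts of $T\in\ca\odot M'$. Young's inequality gives a constant $C$ with
$$
|\omega(T)|\le C\|T\|_{\min}+\tfrac14\|T\|_h+\tfrac14\|T^*\|_h.
$$
By the Hahn--Banach theorem, $\omega=\omega_0+\omega_1+\omega_2$, where the three functionals are dominated by the three summands, respectively. We can write
\begin{align*}
\omega_0(a\otimes b)&=\langle\pi_0(a)\rho_0(b)\eta_0,\eta_0'\rangle,\\
\omega_1(a\otimes b)&=\langle\pi_1(a)W_1\rho_1(b)\eta_1,\eta_1'\rangle,\\
\omega_2(a\otimes b)&=\langle\rho_2(b)W_2\pi_2(a)\eta_2,\eta_2'\rangle.
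\end{align*}
Here $\pi_0\times\rho_0$ is a representation of $\overline\ca\otimes_{\min}M'$ on a space $\ck$. The last two lines come from the representation theorem for functionals on a Haagerup tensor product (Chapter 17 of \cite{Pa}), and $\|W_j\|\|\eta_j\|\|\eta_j'\|\le\frac14$.

Extend all the representations to the biduals, and cut them by the central projections corresponding to the summands $M\subset\overline\ca^{**}$ and $M'\subset(M')^{**}$. This does not change $\omega$. We may therefore assume that they are normal unital representations of $M$ and $M'$. The decomposition of $\omega$, and the bounds for $\omega_1$ and $\omega_2$, then hold on $M\odot M'$. The representation $\pi_0\times\rho_0$ remains min-contractive on $\ca\odot M'$.

Let $T\in\Sigma$. We have $\omega(T_t)=1$ and $|\omega_1(T_t)|\le\frac14$. By \eqref{rev}, also $|\omega_2(T_{t-i/2})|\le\frac14$. Shifting the contour in the integral of $g(t)\omega_2(T_t)$, we obtain
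\begin{equation}
\label{peak}
\Big|\int g(t)\,\omega_0(T_t)\,dt-1\Big|\le\frac{1+e^{1/4}}4<\frac35.
\end{equation}
Let $\Sigma$ act on $L^2(\br,g\,dt;\ck)$ by the contractions $t\mapsto(\pi_0\times\rho_0)(T_t)$. The closed convex hull of the orbit of the constant function $\eta_0$ has a unique element $\eta(\cdot)$ of minimal norm, which is then fixed by $\Sigma$. It is nonzero by \eqref{peak}.

For a contraction $x\in\ce$, the vector $\eta(t)$ is fixed by $(\pi_0\times\rho_0)((T_x)_t)$ for almost every $t$. Equality in the Cauchy--Schwarz inequality then gives
$$
\pi_0(\sigma_t(x))\eta(t)=\rho_0(J\sigma_t(x)J)\eta(t).
$$
Let $x$ run over a countable strongly dense subset of the unit ball of $\ce$. We find a $t$ such that $\eta(t)\ne0$ and this identity holds for all $x\in\ce$. Since $\sigma_t(\ce)=\ce$, Lemma \ref{kms} applies to $\eta(t)$. Thus $a\otimes b\mapsto abz$ is min-contractive on $\ca\odot M'$ for some central projection $z\neq0$, and $Mz$ is injective by Lemma \ref{arv}.
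\end{proof}

\end{document}
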